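\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\mo}{mod}
\DeclareMathOperator{\MT}{MT}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\M}{\mathcal M}
\newcommand{\LL}{\mathcal L}
\newcommand{\zq}{\zeta^{(q)}}
\newcommand{\starsum}{\sideset{}{^*}\sum}

\title[The cubic moment for moduli with many prime factors]{The cubic moment of $GL_2$ $L$-functions and the Weyl bound for moduli with many prime factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

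\begin{document}

\begin{abstract}
We evaluate the cubic moment of Conrey--Iwaniec and Petrow--Young for a single character, with no extra averaging, when the square-free modulus $q$ has many small prime factors and few large ones. Every term predicted by Conrey--Farmer--Keating--Rubinstein--Snaith is recovered, with an error that tends to zero. For such $q$ we also go below the Weyl bound, by a factor as large as $\exp(c\log q/\log\log q)$, for every member of the family and for every primitive Dirichlet character modulo $q$.
\end{abstract}

\maketitle

\section{Introduction}
Weyl-strength subconvexity in the conductor aspect comes from a cubic moment of $GL_2$ $L$-functions. Spectral reciprocity writes this moment as a main term of size $(\log q)^3$ plus a weighted fourth moment of Dirichlet $L$-functions, for which the large sieve gives $(\log q)^4$. This dual moment obstructs both the conjecture of Conrey--Farmer--Keating--Rubinstein--Snaith (CFKRS) \cite{CFKRS} and any improvement of the Weyl bound by amplification.

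We show that the dual moment shrinks by a fixed factor for each small prime dividing $q$. When there are enough such primes it tends to zero, and both obstructions disappear.

\subsection{Background}
Let $\chi$ be a primitive character modulo $q$. Conrey and Iwaniec \cite{CI} proved a Lindel\"of-on-average bound for the third moment of $L(1/2,f\otimes\chi)$ over forms $f$ of level $q$, when $\chi$ is quadratic. Petrow and Young \cite{PY1,PY2} reached all $\chi$ by giving $f$ the central character $\overline\chi^2$. The consequences are the Weyl bounds
\[
L(1/2,f\otimes\chi)\ll q^{1/3+\varepsilon},\qquad L(1/2,\chi)\ll q^{1/6+\varepsilon}.
\]
In these works the dual moment is essentially
\begin{equation}\label{eq:dual}
\frac1q\,\starsum_{\psi\,(\mo q)}|L(1/2,\psi)|^4\,\frac{g(\chi,\psi)}q,
\end{equation}
where
\[
g(\chi,\psi)=\sum_{t,u\,(\mo q)}\chi(t)\overline\chi(t+1)\overline\chi(u)\chi(u+1)\psi(tu-1).
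\]
For quadratic $\chi$, Petrow \cite{Pe} made this precise as a formula of Motohashi type \cite{Mo} and isolated the CFKRS main term. His bound for the moment is of the shape $C^{\omega(q)}(\log q)^4$, where $\omega(q)$ counts prime factors, so it worsens as $q$ becomes more composite.

Recently Mujdei \cite{Mu} obtained the CFKRS asymptotic for $q=p^a$ after averaging $\chi$ over its twists by characters modulo $p^b$, which shortens the dual sum. She points out \cite[Remark 1.2(viii)]{Mu} that removing the average requires a nontrivial bound for \eqref{eq:dual}; see also \cite{Xi}.

For Dirichlet $L$-functions, van der Corput differencing beats the Weyl exponent when the modulus is a high prime power \cite{Mi} or is smooth \cite{Ir}. That method does not reach a modulus with a prime factor close to $q$, nor a general newform of level $q^2$.

\subsection{Statement of the results}\label{sec:statement}
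Throughout, $q>1$ is odd and square-free and $\chi$ is primitive modulo $q$. We treat two families together.

\begin{itemize}
\item[(H)] Fix an even $\kappa\ge12$ with $i^\kappa=\chi(-1)$. Let $f$ run over an orthogonal Hecke basis of $S_\kappa(q,\overline\chi^2)$, with Petersson weights $w_f$. Put $k_f=\kappa/2$, let $\nu$ be the unit mass at $k=\kappa/2$, and set
\[
\gamma_k(s)=(2\pi)^{-s}\Gamma(k+s),\qquad \beta=2.
\]
\item[(M)] Fix $h(t)=h_1(t)\prod_{j=0}^5(t^2+(j+\frac12)^2)^3$, where $h_1$ is even, holomorphic and $O(e^{-c|t|^2})$ in $|\im t|<6$ for some $c>0$. Let $f$ run over the weight zero spectrum of level $q$ and character $\overline\chi^2$, with spectral parameters $t_f$. Sums over $f$ include the integral over Eisenstein series. Let $w_f$ be $h(t_f)$ times the Kuznetsov weight, normalized by \eqref{eq:trace}. Put $k_f=\frac12+it_f$, write $\chi(-1)=(-1)^\delta$ with $\delta\in\{0,1\}$, and for $k=\frac12+it$ set
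\[
d\nu(k)=\frac{t\tanh(\pi t)h(t)\,dt}{4\pi},\qquad\gamma_k(s)=\Gamma_\R(\delta+k+s)\Gamma_\R(\delta+1-k+s),\qquad\beta=1.
\]
\end{itemize}
The cubic moment is
\[
\M(\chi)=\sum_fw_fL(1/2,f\otimes\chi)^3.
\]
Let $Y_k(s)=q^s\gamma_k(s)/\gamma_k(0)$ and
\[
P_k(\alpha_1,\alpha_2,\alpha_3)=\sum_{\sigma\in\{\pm1\}^3}\ \prod_{j}Y_k(\sigma_j\alpha_j)\prod_{i<j}\zq(1+\sigma_i\alpha_i+\sigma_j\alpha_j).
\]
The poles along $\alpha_i=\pm\alpha_j$ cancel in pairs, so $P_k$ is holomorphic at the origin. The CFKRS prediction for $\M(\chi)$, worked out in \cite{Pe,Mu}, is
\[
\MT(\chi)=\frac\beta2\int P_k(0,0,0)\,d\nu(k).
\]
Its leading term is $\frac{4\beta}3\big(\frac{\varphi(q)}q\log q\big)^3\int d\nu$. Finally, put
\[
\Delta(q)=\min_{\substack{q=q_1q_2\\ q_1\le q^{1/15}}}\Big(\frac67\Big)^{\omega(q_1)}2^{\omega(q_2)}.
\]

\begin{theorem}\label{thm:main}
In both cases (H) and (M),
\[
\M(\chi)=\MT(\chi)+O\big((\log q)^6\Delta(q)\big).
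\]
The implied constant depends only on $\kappa$, respectively $h$.
\end{theorem}

\begin{theorem}\label{thm:weyl}
Suppose that $\Delta(q)\le1$. Let $f$ be a newform of level dividing $q$ and character $\overline\chi^2$, either holomorphic of weight $\kappa\ge12$ or a weight zero Maass form with spectral parameter $t$. Then
\[
L(1/2,f\otimes\chi)\ll \big(qL(1,\Ad f)\big)^{1/3}(\log q)^3\Delta(q)^{1/9},
\]
with an implied constant depending only on $\kappa$ or $t$. Moreover
\[
L(1/2,\chi)\ll q^{1/6}(\log q)^3\Delta(q)^{1/18}.
\]
\end{theorem}

\begin{remark}
\leavevmode
\begin{enumerate}
\item[(i)] Let $q=q_1p$, where $p$ is a large prime and $q_1$ is the product of the odd primes up to $\frac1{15}\log p$. Then $\Delta(q)\le\exp(-c\log q/\log\log q)$. We have $L(1,\Ad f)\ll(\log q)^3$ for holomorphic $f$, and $L(1,\Ad f)\ll\exp((\log q)^{1/3})$ for Maass forms by \cite{Li}. So for every primitive $\chi$, each of
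\[
\M(\chi)-\MT(\chi),\qquad q^{-1/3}L(1/2,f\otimes\chi),\qquad q^{-1/6}L(1/2,\chi)
\]
is $O(\exp(-c'\log q/\log\log q))$. We know of no earlier case in which the unaveraged moment is evaluated with error $o(1)$, or in which every cusp form of the family is shown to satisfy $L(1/2,f\otimes\chi)=o(q^{1/3})$.

\item[(ii)] Suitable moduli are not very sparse. Fix $K\ge40$ and let $n=\lfloor K\log\log x\rfloor$. By the Sathe--Selberg theorem there are $x(\log x)^{-O(1)}$ odd square-free $q\le x$ with $n$ prime factors, and on average they have $O(\log n)$ prime factors above $x^{1/(20n)}$. Take $q_1$ to be the product of the other prime factors. For almost all of these $q$ we get $\Delta(q)\le(6/7)^{n+o(n)}$, and the error in Theorem \ref{thm:main} is a negative power of $\log q$.

\item[(iii)] The limits of the method should be stated. Since $\Delta(q)=q^{o(1)}$, we obtain no power saving, and the exponents $1/3$ and $1/6$ are unchanged. Theorem \ref{thm:main} gives no asymptotic for prime $q$, and it does not cover the prime powers or the shifts of \cite{Mu}.

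\item[(iv)] The saving comes from the size of $g(\chi,\psi)$ and uses nothing about its sign. For a prime $p$, the numbers $|g(\chi,\psi)|/p$ have mean square $1+o(1)$ but mean $8/(3\pi)+o(1)$, and $8/(3\pi)<6/7$. We prove that $|L(1/2,\psi)|^4$ cannot concentrate on those $\psi$ whose components at the small primes are atypical. In particular \eqref{eq:dual} is $O((\log q)^6\Delta(q))$ even with absolute values inside the sum. Gains of this kind from the first absolute Sato--Tate moment go back to Elliott--Moreno--Shahidi \cite{EMS}. They were used for Kloosterman sums by Fouvry--Michel \cite{FM} and for mass equidistribution by Holowinsky \cite{Ho}. The idea of splitting the dual moment into cosets is from \cite{PY2}.
\end{enumerate}
\end{remark}

\subsection{Overview of the proof}
We cannot afford to lose a factor $q^\varepsilon$, or even $C^{\omega(q)}$, so we derive the reciprocity formula afresh. As in Frolenkov's work on the weight aspect \cite{Fr}, we pass through an exact formula of Kuznetsov's type for the twisted second moment (cf.\ \cite{BF}).
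\begin{enumerate}
\item[Section \ref{sec:setup}:] We record the trace formula and the approximate functional equation.
\item[Section \ref{sec:sums}:] We compute the finite Fourier transform of the Kloosterman sums.
\item[Section \ref{sec:second}:] We evaluate the twisted second moment.
\item[Section \ref{sec:dual}:] We insert the third $L$-function, and separate $\MT(\chi)$ from the dual moment.
\item[Section \ref{sec:g}:] We deduce the Sato--Tate law for $g(\chi,\psi)$ from theorems of Katz.
\item[Section \ref{sec:coset}:] We bound the fourth moment along a coset of small index, losing only logarithms.
\item[Section \ref{sec:end}:] We prove Theorem \ref{thm:main}, and amplify to get Theorem \ref{thm:weyl}.
\end{enumerate}

\subsection{Notation}
We assume that $q$ is large and write $\LL=\log q$. We put $e_c(x)=e^{2\pi ix/c}$. The Kloosterman, Ramanujan and Gauss sums are $S(m,n;c)$, $R_c(n)$ and $\tau(\chi)$. A star restricts a sum to units or to primitive characters. The component of a character $\xi$ at $p$ is $\xi_p$. The function $\zq$ is $\zeta$ without its Euler factors at $p\mid q$, and $d^{(q)}(m)$ counts the positive divisors of $m$ coprime to $q$. Lastly, $\Gamma_\R(s)=\pi^{-s/2}\Gamma(s/2)$.

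\section{Set-up}\label{sec:setup}
\subsection{Automorphic forms and $L$-functions}
The following facts are in \cite[Section 2]{PY1}. Put $\lambda(n)=\lambda_f(n)\chi(n)$. These numbers are real, vanish unless $(n,q)=1$, and obey the Hecke relations with trivial character. The series $L(s,f\otimes\chi)=\sum\lambda(n)n^{-s}$ is entire, and has conductor $q^2$ and root number $\pm1$. When the root number is $+1$, which is always so in case (H), the function $Y_{k_f}(s)L(\frac12+s,f\otimes\chi)$ is entire and even. We have $L(1/2,f\otimes\chi)\ge0$ by \cite{Gu}.

\subsection{Trace formula}
Call a function $F(k)$ \emph{admissible} if, in case (M), the product $F(\frac12+it)h(t)$ is even and holomorphic in $|\im t|<6$, has Gaussian decay there, and vanishes at $t=\pm i(j+\frac12)$ for $0\le j\le5$. In case (H) there is no condition. Define a measure $\nu^\flat$, supported in $\re k\ge6$, by $\nu^\flat=i^\kappa\nu$ in case (H), and by
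\[
d\nu^\flat(k)=\frac{i\,t\,h(t)\,dt}{4\pi\cosh\pi t},\qquad k=\tfrac12+it,\quad \im t=-\tfrac{11}2,
\]
in case (M). In both cases $d\nu^\flat$ is $d\nu/\cos\pi k$, up to a shift of contour. For $q\mid c$ put
\[
K_\chi(m,n;c)=\chi(m)\overline\chi(n)\starsum_{z\,(\mo c)}\chi^2(z)e_c(mz+n\overline z).
\]
For admissible $F$ and $(n,q)=1$, the Petersson and Kuznetsov formulas (see \cite[Chapters 14, 16]{IK}, normalized as in \cite{Mu}) read
\begin{multline}\label{eq:trace}
\sum_fw_fF(k_f)\lambda(m)\lambda(n)=\mathbf 1_{m=n}\int F\,d\nu\\
+\int\sum_{q\mid c}\frac{K_\chi(m,n;c)}c\,2\pi J_{2k-1}\Big(\frac{4\pi\sqrt{mn}}c\Big)F(k)\,d\nu^\flat(k).
\end{multline}
In case (M) we have moved the usual contour to $\re k=6$. Factors $e^{O(|k|)}$ in the estimates below are harmless because of the Gaussian decay.

\subsection{Approximate functional equation}
Let $G(s,k)=e^{s^2}$ in case (H), and
\[
G(s,\tfrac12+it)=e^{s^2}\prod_{j=0}^5\prod_\pm\Big(1-\frac{s^2}{(j+\frac12\pm it)^2}\Big)
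\]
in case (M). Put $F_s(k)=G(s,k)Y_k(s)$. For $-\frac14\le\re s\le\frac32$ this function is admissible. Indeed, the zeros of $G$ cancel the poles of $\gamma_k(s)$ in the strip, and the double poles of $G$ lie at triple zeros of $h$. Since $G$ is even in $s$ and $G(0,k)=1$, the functional equation gives
\begin{equation}\label{eq:afe}
L(\tfrac12,f\otimes\chi)^3=L(\tfrac12,f\otimes\chi)^2\,\frac1{\pi i}\int_{(3/2)}L(\tfrac12+s,f\otimes\chi)F_s(k_f)\frac{ds}s
\end{equation}
when the root number is $+1$. When it is $-1$, both sides vanish.

\section{Evaluating the character sums}\label{sec:sums}
For $p\mid q$ and $y\in\F_p$ put
\[
H_p(y)=\sum_{tu=1+y}\chi_p(t)\overline\chi_p(t+1)\overline\chi_p(u)\chi_p(u+1),
\]
so that $g(\chi_p,\psi)=\sum_{y\ne0}H_p(y)\psi(y)$. Clearly $H_p(-1)=0$, and swapping $t$ and $u$ shows that $H_p$ is real. Write
\[
B_p(x)=\sum_{t\in\F_p}\chi_p(t)\overline\chi_p(t-1)\chi_p(1-tx).
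\]
Eliminating $u$ from $H_p$, and substituting $t\mapsto t/(t-1)$ in $B_p$, we find
\begin{equation}\label{eq:HB}
H_p(y)=B_p\big(\overline{1+y}\big)\quad(y\neq-1),\qquad B_p(1-x)=\chi_p(-1)B_p(x),\qquad B_p(0)=-1.
\end{equation}
Also $\sum_yH_p(y)=1$, so $g(\chi_p,\psi_0)=1+\chi_p(-1)$ for the principal character $\psi_0$.

Fix $n\ge1$ coprime to $q$, and for $q\mid c$ define
\[
\widehat K(a,b;c)=\frac1c\sum_{x,y\,(\mo c)}K_\chi(xy,n;c)e_c(-ax-by).
\]

\begin{lemma}\label{lem:K}
Let $m=ab$ and $m'=n-m$. Then $\widehat K(a,b;c)$ is a product of local factors over $p^j\,\|\,c$. The factor at $p^j$ is $R_{p^j}(m')$, unless $p\mid q$ and $j=1$, in which case it is
\[
\begin{cases}
H_p(m\overline{m'})&\text{if }p\nmid mm',\\
-1&\text{if }p\mid m',\\
\chi_p(-1)R_p(\gcd(a,b))&\text{if }p\mid m.
\end{cases}
\]
Moreover, for $c=qr$,
\begin{equation}\label{eq:mean}
\frac1c\sum_{x\,(\mo c)}K_\chi(xb,n;c)=\chi(-1)R_r(n)\,\mathbf 1_{r\mid b,\ (b,q)=1}.
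\end{equation}
\end{lemma}

\begin{proof}
We have
\[
\widehat K(a,b;c)=\frac1c\sum_{x,y}\starsum_z\chi(xyz^2\overline n)\,e_c\big(z(x-b\overline z)(y-a\overline z)+m'\overline z\big).
\]
For a unit $v$, the substitution $(x,y,z)\mapsto(vx,vy,\overline vz)$ multiplies the phase by $v$ and fixes $xyz^2$. The Chinese remainder theorem therefore splits the sum into sums of the same shape modulo each $p^j$. For $p\nmid q$ the local sum is plainly $R_{p^j}(m')$.

Let $p\mid q$ and $j\ge2$. The sum of $e_{p^j}(zxy)$ over $x,y$ in given classes modulo $p$ equals $p^j$ if both classes are zero, and vanishes otherwise. The local factor is thus $\chi_p(m\overline n)R_{p^j}(m')$. This equals $R_{p^j}(m')$, since the Ramanujan sum vanishes unless $m\equiv n\pmod p$.

For $j=1$, sum over $x$, put $y=v\overline z$, and sum over $z$. The two Gauss sums have product $\chi_p(-1)p$, and we are left with
\[
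\chi_p(-1)\sum_{v\in\F_p}\chi_p(v)\overline\chi_p(v-a)\chi_p(1-bv\overline n).
\]
If $p\mid m$ this is evaluated directly. Otherwise it is $\chi_p(-1)B_p(m\overline n)=B_p(m'\overline n)$, and \eqref{eq:HB} applies.

In \eqref{eq:mean}, the factor $\chi(b)$ forces $(b,q)=1$. The mean of $\chi(x)e_c(xbz)$ over $x$ vanishes unless $r\mid b$, and is then $\tau(\chi)\overline\chi(bz/r)/q$. What remains is
\[
q^{-1}\tau(\chi)\chi(r\overline n)\starsum_{z\,(\mo qr)}\chi(z)e_{qr}(n\overline z)=q^{-1}\tau(\chi)\tau(\overline\chi)R_r(n).\qedhere
\]
\end{proof}

For $m\ne0,n$ and $m'=n-m$ define
\[
D_u(m,m')=\zq(1+2u)\sum_{\substack{a\mid m\\a>0}}\ \sum_{q\mid c}\frac{\widehat K(a,m/a;c)}{c^{1+2u}}.
\]
Recall that $\zq(1+2u)\sum_{(r,q)=1}R_r(m')r^{-1-2u}=\sum_{r\mid m',(r,q)=1}r^{-2u}$. By Lemma \ref{lem:K}, $D_u$ is therefore entire in $u$, and is $O_q(|mm'|^{1/4})$ for $\re u\ge-\frac1{10}$. Its value at $u=0$ is
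\begin{equation}\label{eq:D}
D(m,m')=d^{(q)}(m)d^{(q)}(m')\prod_{p\mid q}D_p(m,m'),
\end{equation}
where, with $\theta_p(j)=j-1-(j+1)/p$ for $j\ge1$,
\[
D_p(m,m')=\begin{cases}
p^{-1}H_p(m\overline{m'})&\text{if }p\nmid mm',\\
\chi_p(-1)\theta_p(j)&\text{if }p^j\,\|\,m,\ p\nmid m',\\
\theta_p(j)&\text{if }p^j\,\|\,m',\ p\nmid m.
\end{cases}
\]
We set $D_p=0$ when $p$ divides both $m$ and $m'$. Then \eqref{eq:D} defines $D$ on all pairs of nonzero integers. It satisfies $D(-m,-m')=D(m,m')$, and it vanishes unless $(m+m',q)=1$.

\section{The twisted second moment}\label{sec:second}
Let $\mathcal C^\pm$ be the semicircle from $0$ to $1$ in the half-plane $\pm\im v\ge0$. For $\re k\ge6$ and real $x\neq0,1$ put
\[
\Psi_{k,u}(x)=\frac{\Gamma(k-u)}{\Gamma(k+u)}\sum_\pm\int_{\mathcal C^\pm}v^{k-1-u}(1-v)^{k-1+u}(v-x)^{u-k}\,dv,
\]
with principal branches, and let $\Psi_k=\Psi_{k,0}$. Write $\varrho=\min(|x|,|1-x|)$. On $\mathcal C^\pm$ we have $|v-x|\ge\varrho$ and $|v-x|\ge|\im v|=|v(1-v)|$. Hence
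\begin{equation}\label{eq:Psi}
\Psi_k^{(j)}(x)\ll_je^{O(|k|)}\varrho^{-j}(1+\varrho)^{-6}\log(2+1/\varrho).
\end{equation}

\begin{prop}\label{prop:second}
For admissible $F$ and $(n,q)=1$,
\begin{multline*}
\sqrt n\sum_fw_fF(k_f)\lambda(n)L(\tfrac12,f\otimes\chi)^2=\beta\,d(n)\int\Lambda_k(n)F(k)\,d\nu(k)\\
+\int\sum_{m\ne0,n}D(m,n-m)\Psi_k\Big(\frac mn\Big)F(k)\,d\nu^\flat(k).
\end{multline*}
Here, if $\zq(1+z)=\frac{\varphi(q)}q(z^{-1}+c_q+\cdots)$,
\[
\Lambda_k(n)=\lim_{u\to0}\sum_\pm n^{\mp u}\zq(1\pm2u)Y_k(\pm u)^2=\frac{\varphi(q)}q\Big(\log\frac{q^2}n+2c_q+2\frac{\gamma_k'}{\gamma_k}(0)\Big).
\]
\end{prop}

\begin{proof}
Take distinct $\alpha_1,\alpha_2$ with real parts in $(2,3)$. By the Hecke relations,
\[
\prod_{j=1,2}L(\tfrac12+\alpha_j,f\otimes\chi)=\zq(1+\alpha_1+\alpha_2)\sum_{a,b\ge1}\frac{\lambda(ab)}{a^{1/2+\alpha_1}b^{1/2+\alpha_2}}.
\]
Apply \eqref{eq:trace}, and insert
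\[
2\pi J_{2k-1}(4\pi\sqrt y)=\frac1{2\pi i}\int_{(3/2)}\frac{\Gamma(k-w)}{\Gamma(k+w)}(2\pi)^{2w}y^{w-1/2}\,dw.
\]
Everything converges absolutely. After multiplication by $\sqrt n$, the off-diagonal term is the integral against $F\,d\nu^\flat$ of
\begin{equation}\label{eq:off}
\zq(1+\alpha_1+\alpha_2)\sum_{q\mid c}\frac1{2\pi i}\int_{(3/2)}\frac{\Gamma(k-w)}{\Gamma(k+w)}\Big(\frac{2\pi}c\Big)^{2w}Z_c(1+\alpha_1-w,1+\alpha_2-w)\,dw,
\end{equation}
where $Z_c(s_1,s_2)=\sum_{a,b\ge1}K_\chi(ab,n;c)a^{-s_1}b^{-s_2}$. This is a linear combination of products of two Hurwitz zeta functions. Its only poles lie on $s_1=1$ and $s_2=1$. For $\re s_1,\re s_2<0$, Hurwitz's formula gives
\[
Z_c(s_1,s_2)=\frac{\Gamma(1-s_1)\Gamma(1-s_2)}{c^{s_1+s_2-1}(2\pi)^{2-s_1-s_2}}\sum_{a,b\ne0}\widehat K(a,b;c)(-ia)^{s_1-1}(-ib)^{s_2-1}.
\]
Move each contour in \eqref{eq:off} to $\re w=4$. By Stirling's formula and the Phragm\'en--Lindel\"of principle, the integrand is $O(|w|^{-3})$ at infinity in this strip. Then let $\alpha_1,\alpha_2\to u$.

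\emph{The poles.} Put $X_k(\alpha)=(2\pi/q)^{2\alpha}\Gamma(k-\alpha)/\Gamma(k+\alpha)$. By \eqref{eq:mean}, the residue of $Z_{qr}$ at $s_1=1$ is $\chi(-1)R_r(n)r^{-s_2}\zq(s_2)$ if $(r,q)=1$, and is zero otherwise. Summing over $r$, we see that the poles at $w=\alpha_1,\alpha_2$ contribute
\[
\mathcal R_k(u)=\chi(-1)\Big(\sum_{r\mid n}r^{-2u}\Big)\lim_{z\to0}\sum_\pm\zq(1\mp2z)n^{u\pm z}X_k(u\pm z).
\]

\emph{The shifted integral.} For $|\arg\xi|<\pi$,
\[
\frac1{2\pi i}\int_{(4)}\frac{\Gamma(k-w)\Gamma(w-u)^2}{\Gamma(k+w)}\xi^{u-w}dw=\frac{\Gamma(k-u)}{\Gamma(k+u)}\int_0^1v^{k-1-u}(1-v)^{k-1+u}(v+\xi)^{u-k}dv.
\]
To see this, write $\Gamma(w-u)/\Gamma(k+w)$ as a beta integral and use the Mellin transform of $(1+y)^{u-k}$. The left side is continuous up to $\arg\xi=\pm\pi$, and the identity persists there once the path $[0,1]$ is deformed to $\mathcal C^\pm$. We apply it with $\xi=(-ia)(-ib)/n$, and pair $(a,b)$ with $(-a,-b)$. The terms with $m=ab\ne n$ contribute
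\[
\mathcal E_k(u)=(4\pi^2n)^u\sum_{m\ne0,n}D_u(m,n-m)\Psi_{k,u}(m/n).
\]
For $ab=n$, Lemma \ref{lem:K} gives
\[
\zq(1+2u)\sum_{q\mid c}\frac{\widehat K(a,b;c)}{c^{1+2u}}=\zq(2u)\prod_{p\mid q}\Big(\sum_{j\ge2}\frac{\varphi(p^j)}{p^{j(1+2u)}}-\frac1{p^{1+2u}}\Big)=\frac{\zeta(2u)}{q^{4u}}\prod_{p\mid q}(1-p^{2u-1}),
\]
while $\Psi_{k,u}(1)=2\cos(\pi(k-u))\Gamma(2u)\Gamma(k-u)^2\Gamma(k+u)^{-2}$. By the functional equation of $\zeta$, these terms contribute
\[
\mathcal S_k(u)=d(n)n^u\zq(1-2u)X_k(u)^2\frac{\cos\pi(k-u)}{\cos\pi u}.
\]

\emph{Continuation to $u=0$.} We have shown that
\begin{multline*}
\sqrt n\sum_fw_fF(k_f)\lambda(n)L(\tfrac12+u,f\otimes\chi)^2\\
=d(n)n^{-u}\zq(1+2u)\int F\,d\nu+\int(\mathcal R_k+\mathcal S_k+\mathcal E_k)(u)F\,d\nu^\flat.
\end{multline*}
As $\Psi_{k,u}(x)\ll e^{O(|k|)}|x|^{\re u-6}$ for $|x|\geq2$, the series $\mathcal E_k(u)$ is holomorphic in $-\frac1{10}<\re u<3$. The identity thus continues to this strip. For small $u$ we may replace $d\nu^\flat$ by $d\nu/\cos\pi k$ in the terms $\mathcal R_k$ and $\mathcal S_k$, by moving the contour back in case (M). At $u=0$, the terms other than $\mathcal E_k$ add up to
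\[
d(n)\frac{\varphi(q)}q\int\Big\{\Big(1+\frac{\chi(-1)}{\cos\pi k}\Big)\Big(\log\frac{q^2}{4\pi^2n}+2c_q+2\frac{\Gamma'}\Gamma(k)\Big)-\frac\pi2\tan\pi k\Big\}F\,d\nu.
\]
In case (H) we have $\cos\pi k=\chi(-1)$ and $\tan\pi k=0$, which gives the claim. In case (M), only the part of the braces that is even under $k\mapsto1-k$ survives. By the reflection formula this part is
\[
\log\frac{q^2}n+2c_q+\Big(\frac{\Gamma'}\Gamma(k)+\frac{\Gamma'}\Gamma(1-k)-2\log2\pi-\frac{(-1)^\delta\pi}{\sin\pi k}\Big).
\]
The duplication and reflection formulas identify the bracket with $2\gamma_k'(0)/\gamma_k(0)$.
\end{proof}

\section{The main term and the dual moment}\label{sec:dual}
From now on $\ell\le q^{1/10}$ is coprime to $q$ and is a product of at most four primes, not necessarily distinct. Put
\[
\M(\chi,\ell)=\sum_fw_f\lambda(\ell)L(1/2,f\otimes\chi)^3.
\]
The Hecke relations give
\[
\lambda(\ell)L(\tfrac12+s,f\otimes\chi)=\sum_{\ell_0\ell'=\ell}\frac{\ell^{1/2+s}}{\ell_0^{1+2s}}\sum_{\substack{\ell'\mid n\\(n,q)=1}}\frac{\lambda(n)}{n^{1/2+s}}.
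\]
Insert this in \eqref{eq:afe} and apply Proposition \ref{prop:second} with $F=F_s$. The two terms there give a decomposition $\M(\chi,\ell)=\M_0(\ell)+\M_1(\ell)$.

\subsection{The main term}
\begin{lemma}\label{lem:M0}
We have $\M_0(1)=\MT(\chi)+O(q^{-1/5})$ and $\M_0(\ell)\ll\ell^{-1/2}\LL^4$.
\end{lemma}

\begin{proof}
The sum over $n$ in $\M_0(\ell)$ converges absolutely for $\re s>0$. On the line $\re s=1/\LL$ we have $\sum_{\ell'\mid n}d(n)n^{-1-\re s}\log(qn)\ll\LL^3/\ell'$, and the second claim follows. For $\ell=1$, summing over $n$ gives
\[
\M_0(1)=\int\frac\beta{\pi i}\int_{(3/2)}G(s,k)Q_k(s)\frac{ds}s\,d\nu(k),
\]
where
\[
Q_k(s)=Y_k(s)\lim_{u\to0}\sum_\pm Y_k(\pm u)^2\zq(1\pm2u)\zq(1+s\pm u)^2.
\]
Move the contour to $\re s=-\frac14$, where the integral is $O(q^{-1/4+\varepsilon})$. The only pole crossed is $s=0$.

Fix a small $s\ne0$. In $P_k(\alpha_1,\alpha_2,s)$, the two terms with $\sigma_1=\sigma_2$ and $\sigma_3=1$ have a sum that is holomorphic at $\alpha_1=\alpha_2=0$, with value $Q_k(s)$. Replacing $\alpha_2$ by $-\alpha_2$ gives the same for the two terms with $\sigma_1=-\sigma_2$ and $\sigma_3=1$. Hence $P_k(0,0,s)=2Q_k(s)+2Q_k(-s)$. Since $G$ is even, the residue of $G(s,k)Q_k(s)/s$ at $s=0$ is $\frac14P_k(0,0,0)$. This proves the first claim.
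\end{proof}

\subsection{The dual moment}
Let $C_0\geq1$ be a sufficiently large absolute constant. For $p\mid q$ and $\psi$ modulo $p$, put $\mathfrak g_p(\psi)=|g(\chi_p,\overline\psi)|/p$ if $\psi\neq\psi_0$, and $\mathfrak g_p(\psi_0)=C_0$. For $l\mid\ell$ define
\[
\Sigma_l(s)=\frac1{\varphi(ql)}\sum_{\substack{\xi\,(\mo ql)\\ \xi\ne\xi_0}}|L(s,\xi)|^4\prod_{p\mid q}\mathfrak g_p(\xi_p).
\]

\begin{lemma}\label{lem:M1}
We have
\[
\M_1(\ell)\ll q^{-1/4}+\ell^{1/2}(\log\LL)\max_{l\mid\ell}\ \sup_{\re s=\frac12+\frac1{2\LL}}|s|^{-2}\,\Sigma_l(s).
\]
\end{lemma}

\begin{proof}
We use $m$ and $m'=n-m$ as variables. The condition $(n,q)=1$ is built into $D$. Since $D(-m,-m')=D(m,m')$, we may replace the condition $m+m'>0$ by $m>0$. Thus
\begin{equation}\label{eq:M1}
\M_1(\ell)=\sum_{\ell_0\ell'=\ell}\sum_\pm\int\frac1{\pi i}\int_{(3/2)}\frac{\ell^{1/2+s}}{\ell_0^{1+2s}}\,\mathcal U_\pm\,F_s(k)\frac{ds}s\,d\nu^\flat(k),
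\end{equation}
where
\[
\mathcal U_\pm=\sum_{\substack{m,m'\ge1\\ \ell'\mid m\pm m'}}\frac{D(m,\pm m')}{(mm')^{(1+s)/2}}\phi_\pm\Big(\log\frac m{m'}\Big),\qquad
\phi_\pm(y)=\frac{\Psi_k\big((1\pm e^{-y})^{-1}\big)}{|e^{y/2}\pm e^{-y/2}|^{1+s}},
\]
and $\phi_-(0)=0$.

Let $0\le\re s\le\frac32$ and $j\le4$. Up to a factor $e^{O(|k|)}(1+|s|)^4$, the bound \eqref{eq:Psi} gives $\phi_\pm^{(j)}(y)\ll|y|e^{-|y|/2}$ for $|y|\ge1$. For $|y|\le1$ it gives $\phi_+^{(j)}(y)\ll1$ and $\phi_-^{(j)}(y)\ll|y|^{5-\re s-j}$. So $\phi_\pm$ is $C^3$ with integrable fourth derivative. Its Fourier transform is holomorphic in $s$, and
\begin{equation}\label{eq:phihat}
\widehat\phi_\pm(t)=\int_\R\phi_\pm(y)e^{ity}dy\ll e^{O(|k|)}(1+|s|)^4(1+|t|)^{-4}.
\end{equation}
With $s_1=\frac{1+s}2+it$ and $s_2=\frac{1+s}2-it$, Fourier inversion gives
\[
\mathcal U_\pm=\frac1{2\pi}\int_\R\widehat\phi_\pm(t)\mathcal Z_\pm\,dt,\qquad \mathcal Z_\pm=\sum_{\ell'\mid m\pm m'}\frac{D(m,\pm m')}{m^{s_1}m'^{s_2}}.
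\]

We now factor $\mathcal Z_\pm$. Extract $\ell_1=(m,\ell')=(m',\ell')$ from both variables, and detect the remaining congruence by characters modulo $l=\ell'/\ell_1$. At each $p\mid q$ use
\[
H_p(y)=\frac1{p-1}\sum_{\psi\,(\mo p)}g(\chi_p,\overline\psi)\psi(y)\qquad(y\ne0),
\]
and group the terms with $p\mid mm'$ together with $\psi=\psi_0$. Each resulting series is an Euler product, and we get
\begin{equation}\label{eq:Z}
\mathcal Z_\pm=\sum_{\ell_1l=\ell'}\frac{\ell_1^{-1-s}}{\varphi(ql)}\sum_{\xi\,(\mo ql)}E_\pm(\xi)L(s_1,\xi)^2L(s_2,\overline\xi)^2\prod_{p\mid q}E_p(\xi).
\end{equation}
Up to sign, $E_\pm(\xi)=\prod_{p^j\|\ell_1}(j+1-j\xi(p)p^{-s_1})(j+1-j\overline\xi(p)p^{-s_2})$, which is $O(1)$. If $\xi_p\ne\psi_0$ then $E_p(\xi)=g(\chi_p,\overline\xi_p)/p$. If $\xi_p=\psi_0$ then
\[
E_p(\xi)=\frac{1+\chi_p(-1)}p+(p-1)\sum_{j\ge1}\theta_p(j)\Big(\chi_p(-1)\frac{\xi^*(p)^j}{p^{js_1}}+\frac{\overline{\xi^*}(p)^j}{p^{js_2}}\Big),
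\]
where $\xi^*$ is the primitive character inducing $\xi$. Since $\theta_p(1)=-2/p$ and $|\theta_p(j)|\le j$, the last expression is at most $C_0$ in modulus for $\re s\ge0$, and is $O(1/p)$ for $\re s=\frac32$.

For the principal character we stay on the line $\re s=\frac32$. Its contribution to \eqref{eq:M1} is $\ll\ell^2q^{3/2}q^{-2+\varepsilon}\ll q^{-1/4}$. For all other $\xi$ we move to $\re s=1/\LL$, which is justified by \eqref{eq:phihat} and the convexity bound. On that line $q^s$ and $\ell^s$ are bounded, and the part of \eqref{eq:Z} with $\xi\ne\xi_0$ is
\[
\ll\sum_{l\mid\ell}\big(\Sigma_l(s_1)+\Sigma_l(\overline{s_2})\big).
\]
The lemma follows from \eqref{eq:phihat} and the decay of $F_s$. The factor $\log\LL$ comes from $ds/s$.
\end{proof}

\section{The distribution of $g(\chi,\psi)$}\label{sec:g}
\begin{prop}\label{prop:ST}
Let $p$ be an odd prime and $\chi$ a nonprincipal character modulo $p$. Then $|g(\chi,\psi)|\le2p$ for all $\psi$. Uniformly in $\chi$, as $p\to\infty$,
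\[
\frac1{p-1}\sum_{\psi\,(\mo p)}\frac{|g(\chi,\psi)|}p\longrightarrow\frac8{3\pi}=0.848\ldots
\]
\end{prop}

The bound $g\ll p$ is from \cite{CI,PY1}, and the link with hypergeometric sheaves was observed by Xi \cite{Xi}. We use three results of Katz.
\begin{enumerate}
\item[(a)] \cite[Theorem 8.4.2]{Ka1}. The hypergeometric sheaf $\mathcal H=\mathcal H(1,1;\chi,\overline\chi)$ on $\mathbb G_m-\{1\}$ is lisse of rank two, geometrically irreducible, everywhere tame, and pure of weight three. The characters occurring in its local monodromy at $\infty$ are $\chi$ and $\overline\chi$.
\item[(b)] \cite[Theorem 14.1]{Ka2}. Let $N$ be a geometrically irreducible perverse sheaf on $\mathbb G_m/\F_p$, pure of weight zero and of Euler characteristic two. Suppose that $N$ is isomorphic to the pullback of its Verdier dual by $y\mapsto1/y$, and is not geometrically isomorphic to a nontrivial multiplicative translate of itself. Then its geometric and arithmetic Tannakian groups both equal $SL_2$.
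\item[(c)] \cite[Theorem 28.1]{Ka2}. Take a sequence of such $N$ with $p\to\infty$ and with bounded generic rank, and let $t_N$ be the trace function. Then the sums $\sum_yt_N(y)\psi(y)$, for $\psi$ modulo $p$, become equidistributed like the trace of a Haar-random element of $SU(2)$. (Katz omits the ``bad'' $\psi$, whose number is at most twice the generic rank.)
\end{enumerate}

\begin{proof}[Proof of Proposition \ref{prop:ST}]
Define $H=H_p$ over every finite extension $\F$ of $\F_p$ by composing $\chi$ with the norm. Replacing $t,u$ by $-1/t,-1/u$ gives
\[
H(y)=\sum_{tu=1/(1+y)}\overline\chi(1-t)\chi(1-u)\qquad(y\ne-1).
\]
The trace of $\mathcal H$ at $x$ is
\[
-\sum_{x_1x_2=xy_1y_2}e_\F(x_1+x_2-y_1-y_2)\overline\chi(y_1)\chi(y_2)=-\chi(-1)|\F|\sum_{tu=x}\overline\chi(1-t)\chi(1-u),
\]
where $e_\F$ is the additive character. So by (a), $-H$ is the trace function of a tame, geometrically irreducible lisse sheaf $\mathcal F$ of rank two and weight one on $U=\mathbb G_m-\{-1\}$. It has no inertia invariants at $-1$.

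For every $\psi$, the sheaf $\mathcal F\otimes\mathcal L_\psi$ has Euler characteristic $-2$ on $U$, and its $H^0_c$ and $H_c^2$ vanish. Deligne's theorem gives $|g(\chi,\psi)|\le2p$.

Choose $\iota$ with $\iota^2=\chi(-1)$. Let $N$ be the extension by zero of $\mathcal F(1)[1]\otimes\iota^{\deg}$ to $\mathbb G_m$. It is a middle extension, hence a geometrically irreducible perverse sheaf. It has weight zero and Euler characteristic two, and its trace function over $\F_{p^j}$ is $t_N=\iota^jH/p^j$. Now $H$ is real, and $H(1/y)=\chi(-1)^jH(y)$ over $\F_{p^j}$ by \eqref{eq:HB}. Hence $\overline{t_N(1/y)}=t_N(y)$ for all $j$, which by irreducibility gives the self-duality in (b). The only singularity of $N$ in $\mathbb G_m$ is $-1$, so $N$ is not isomorphic to a nontrivial translate.

Therefore (b) and (c) apply to any sequence of pairs $(p,\chi)$ with $p\to\infty$. The limit is $\frac2\pi\int_0^\pi|2\cos\vartheta|\sin^2\vartheta\,d\vartheta=\frac8{3\pi}$.
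\end{proof}

\section{The fourth moment along a coset}\label{sec:coset}
\begin{prop}\label{prop:coset}
Let $r$ be square-free and coprime to $Q$, with $rQ>1$, and let $\psi$ be primitive modulo $r$. For $\frac12\le\re s\le\frac34$ and $T=2+|\im s|$,
\begin{equation}\label{eq:coset}
\starsum_{\xi\,(\mo Q)}|L(s,\psi\xi)|^4\ll_\varepsilon QT(\log rQT)^{5+\varepsilon}+Q^{3/4}(rT)^{13/4}(rQT)^\varepsilon.
\end{equation}
For $r=1$ the left side is also $\ll_\varepsilon(QT)^{1+\varepsilon}$.
\end{prop}

What matters is that the first term has no factor growing with $\omega(r)$. We begin with Dirichlet polynomials, and treat the determinant equation by Weil's bound in the classical way (cf.\ \cite{HB}).

\begin{lemma}\label{lem:poly}
Let $W$ lie in a bounded set of smooth functions supported in $[\frac12,2]$. For $X\ge1$ and $t\in\R$ put $T=2+|t|$, $V(x)=W(x/X)x^{-it}$ and $A_X(t,\xi)=X^{-1/2}\sum_a\psi\xi(a)V(a)$. Then
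\[
\frac1{\varphi(Q)}\sum_{\xi\,(\mo Q)}|A_X(t,\xi)|^4\ll\Big(T+\frac{X^2}{rQ}\Big)\log2X+\frac{X^{3/2+\varepsilon}(rT)^{5/2}}Q.
\]
The left side is also $\ll X^\varepsilon(1+X^2/Q)$.
\end{lemma}

\begin{proof}
By Parseval's identity, the left side is
\[
X^{-2}\starsum_{x\,(\mo Q)}\Big|\sum_{aa'\equiv x\,(\mo Q)}\psi(aa')V(a)V(a')\Big|^2.
\]
Extending the sum to all $x$ bounds this by $X^{-2}\sum_{Q\mid n}\mathcal N(n)$, where
\[
\mathcal N(n)=\sum_{aa'-bc=n}\psi(aa')\overline\psi(bc)V(a)V(a')\overline{V(b)V(c)}.
\]
We have $\mathcal N(n)=0$ for $|n|>4X^2$, and $\mathcal N(n)\ll X^{2+\varepsilon}$ always. This gives the second claim. Also $\mathcal N(0)\ll X^2\log2X$.

Let $n\ne0$, and fix $c\asymp X$ coprime to $r$. Eliminating $b$, we must sum $\Phi(a,a')\Omega(a,a')$ over $\Z^2$, where
\[
\Phi=\mathbf 1_{aa'\equiv n\,(\mo c)}\,\psi(aa')\overline\psi(aa'-n),\qquad\Omega=V(a)V(a')\overline V\Big(\frac{aa'-n}c\Big).
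\]
Poisson summation modulo $cr$ turns this into $(cr)^{-2}\sum_{\mathbf j\in\Z^2}\widehat\Phi(\mathbf j)\widehat\Omega(\mathbf j/cr)$, where $\widehat\Phi$ is the unnormalized finite Fourier transform. Integration by parts gives $\widehat\Omega(\mathbf j/cr)\ll X^2(1+|\mathbf j|/rT)^{-3}$.

\emph{Nonzero frequencies.} Sorting by $c_0=(a,c)$ gives
\begin{equation}\label{eq:kloos}
\sum_{aa'\equiv n\,(\mo c)}e_c(aj_1+a'j_2)=\sum_{c_0\mid(n,c,j_2)}c_0\,S(j_1,nj_2/c_0^2;c/c_0).
\end{equation}
For $j_1\ne0$, Weil's bound shows that this is $\ll c^{1/2+\varepsilon}(n,c)^{1/2}(j_1,c)^{1/2}$. The left side is symmetric in $j_1$ and $j_2$. Estimating the sum modulo $r$ trivially, we get
\[
\widehat\Phi(\mathbf j)\ll r^2X^{1/2+\varepsilon}(n,c)^{1/2}|\mathbf j|^{1/2}\qquad(\mathbf j\ne0).
\]
After summing over $\mathbf j\neq0$ and $c$, these terms contribute $O(X^{3/2+\varepsilon}(rT)^{5/2})$ to $\mathcal N(n)$. There are $O(X^2/Q)$ values of $n\neq0$, so we obtain the second term of the lemma.

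\emph{The zero frequency.} Since $\psi$ is primitive, $\sum_{m\,(\mo r)}\psi(m)\overline\psi(m-n)=R_r(n)$. By \eqref{eq:kloos}, the total contribution of $\mathbf j=0$ to $\sum_{Q\mid n,\,n\neq0}\mathcal N(n)$ is
\begin{equation}\label{eq:zero}
\frac{\varphi(r)}{r^2}\sum_{(c,r)=1}\frac{\overline V(c)}{c^2}\sum_{c_0\mid c}c_0\,\varphi(c/c_0)\sum_{m\ne0}R_r(m)J_c(Mm).
\end{equation}
Here $M=\operatorname{lcm}(c_0,Q)$ is coprime to $r$, and $J_c(n)=\iint\Omega\,da\,da'$. Taking absolute values of $R_r$ would cost a factor $2^{\omega(r)}$, so we keep its sign.

The function $J_c$ is supported in $|n|\le4X^2$ and satisfies $J_c^{(j)}\ll X^2(T/X^2)^j$. Hence $\widehat J_c(y)\ll X^4(1+|y|X^2/T)^{-2}$. Opening $R_r$ and applying Poisson summation gives
\[
\sum_{m\in\Z}R_r(m)J_c(Mm)=\frac1M\sum_{(j,r)=1}\widehat J_c\Big(\frac j{rM}\Big)\ll rTX^2+\mathbf 1_{r=1}\frac{X^4}Q,
\]
because $j=0$ occurs only when $r=1$. The term $m=0$ is $O(rX^2)$. Thus \eqref{eq:zero} is
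\[
\ll X^2\Big(T+\frac{X^2}{rQ}\Big)\sum_{c\asymp X}\frac{d(c)}c\ll X^2\Big(T+\frac{X^2}{rQ}\Big)\log2X.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:coset}]
Put $R=rQT$. Apply the approximate functional equation \cite[Theorem 5.3]{IK} with test function $e^{z^2}$, and split both sums smoothly into ranges $a\asymp X=2^j$. In the integral defining the weight function, take $\re z=1/\log R$ if $X^2\le R$, and $\re z=10$ otherwise. By Stirling's formula, $|L(s,\psi\xi)|$ is bounded by a constant times the sum of two expressions
\[
\sum_X\Big(1+\frac{X^2}R\Big)^{-4}\int_\R|A_X(\im s+v,\xi)|\,\frac{e^{-v^2/2}\,dv}{|v|+1/\log R}.
\]
The functions $W$ here lie in a bounded set and do not depend on $\xi$. The measure on pairs $(X,v)$ has total mass $O((\log R)^{1+\varepsilon})$. Both claims now follow from H\"older's inequality and Lemma \ref{lem:poly}.
\end{proof}

\section{Completing the proofs}\label{sec:end}
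Write $\Delta=\Delta(q)$, and fix a factorization $q=q_1q_2$ attaining the minimum. Note that $\Delta\ge q^{-o(1)}$.

\subsection{Bounding the dual moment}
\begin{prop}\label{prop:Sigma}
For $l\mid\ell$ and $\frac12\le\re s\le\frac34$ we have $\Sigma_l(s)\ll_\varepsilon|s|^2\LL^{5+\varepsilon}\Delta$.
\end{prop}

\begin{proof}
Let $T=2+|\im s|$. Sort the characters by their conductor $rQ$, where $r\mid q_1$ and $Q\mid q_2l$. A prime dividing $ql$ but not $rQ$ changes $|L|^4$ by a factor at most $(1+2^{-1/2})^4<9$. Put $C_1=9C_0$. At the primes of $q_2$ dividing $Q$ we use $\mathfrak g_p\le2$. This gives
\begin{multline*}
\Sigma_l(s)\le\frac{2^{\omega(q_2)}}{\varphi(q_1)}\sum_{r\mid q_1}C_1^{\omega(q_1/r)}\starsum_{\psi\,(\mo r)}\ \prod_{p\mid r}\mathfrak g_p(\psi_p)\\
\times\frac1{\varphi(q_2l)}\sum_{\substack{Q\mid q_2l\\ rQ>1}}C_1^{\omega(q_2l/Q)}\starsum_{\xi\,(\mo Q)}|L(s,\psi\xi)|^4.
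\end{multline*}
Suppose first that $T\le q^{1/200}$, and apply \eqref{eq:coset}. We have
\[
\sum_{Q\mid q_2l}QC_1^{\omega(q_2l/Q)}\ll\varphi(q_2l)(\log\LL)^{O(1)},\qquad q_2^{-1/4}q_1^{13/4}T^{9/4}\le q^{-1/60+9/800}.
\]
The last exponent is negative. So the second line is $O(T\LL^{5+\varepsilon})$, uniformly in $r$ and $\psi$. The first line equals
\[
2^{\omega(q_2)}\prod_{p\mid q_1}\frac1{p-1}\Big(C_1+\sum_{\psi\ne\psi_0}\frac{|g(\chi_p,\psi)|}p\Big).
\]
By Proposition \ref{prop:ST}, each factor in the product is bounded, and is at most $6/7$ once $p$ exceeds an absolute constant. The first line is therefore $O(\Delta)$.

If $T>q^{1/200}$, we use $\prod_p\mathfrak g_p\ll q^\varepsilon$ and apply the last statement of Proposition \ref{prop:coset} to each conductor. This gives $\Sigma_l(s)\ll q^\varepsilon T^{1+\varepsilon}\ll T^2q^{-1/300}$, which suffices.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
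Lemma \ref{lem:M1} and Proposition \ref{prop:Sigma} give $\M_1(\ell)\ll\ell^{1/2}\LL^6\Delta$. Taking $\ell=1$ and using Lemma \ref{lem:M0} proves the theorem. \qed

\medskip
For general $\ell$ the same estimates give
\begin{equation}\label{eq:twisted}
\M(\chi,\ell)\ll\LL^6\big(\ell^{-1/2}+\ell^{1/2}\Delta\big).
\end{equation}

\subsection{Proof of Theorem \ref{thm:weyl}}
In case (M) take $h_1(t)=e^{-t^2}$. Then $h>0$ on the whole spectrum, so $w_fL(1/2,f\otimes\chi)^3\ge0$ for every $f$. We use the amplifier of Duke--Friedlander--Iwaniec \cite{DFI}.

Let $Z=10\LL\Delta^{-1/3}=q^{o(1)}$, and let $\mathcal P$ be the set of primes in $(Z,2Z]$ not dividing $q$. At most $\LL/\log Z$ primes above $Z$ divide $q$, so $|\mathcal P|\gg Z/\log Z$. Given a member $f_0$ of the family, let $x_{p,j}=\pm1$ be the sign of its coefficient $\lambda(p^j)$, and put
\[
\mathcal A(f)=\frac1{|\mathcal P|^2}\sum_{j=1,2}\Big(\sum_{p\in\mathcal P}x_{p,j}\lambda(p^j)\Big)^2\ge0.
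\]
The relation $\lambda(p)^2-\lambda(p^2)=1$ gives $|\lambda(p)|+|\lambda(p^2)|\ge1$, so $\mathcal A(f_0)\ge\frac12$. By the Hecke relations, $\mathcal A(f)=\sum_\ell a_\ell\lambda(\ell)$, where each $\ell\le16Z^4$ is a product of at most four primes of $\mathcal P$, and
\[
\sum_\ell|a_\ell|\ell^{-1/2}\ll|\mathcal P|^{-1},\qquad\sum_\ell|a_\ell|\ell^{1/2}\ll Z^2.
\]
Hence \eqref{eq:twisted} gives
\begin{equation}\label{eq:amp}
\sum_fw_f\mathcal A(f)L(1/2,f\otimes\chi)^3\ll\LL^6\Big(\frac{\log Z}Z+Z^2\Delta\Big)\ll\LL^8\Delta^{1/3}.
\end{equation}

\emph{Cusp forms.} We may assume that the root number is $+1$. Take $f_0$ to be the given newform. The total weight of a Hecke eigenspace does not depend on the basis, so we may assume that $f_0$ belongs to the basis. The Rankin--Selberg formula for the Petersson norm gives $w_{f_0}\gg(q\LL\,L(1,\Ad f_0))^{-1}$. Dropping all other terms from \eqref{eq:amp} proves the first bound.

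\emph{Dirichlet $L$-functions.} The Eisenstein series at the cusp $0$ has
\[
\lambda(n)=\sum_{ab=n}\chi(a)\overline\chi(b)(b/a)^{it},
\]
and its weight is $\asymp h(t)q^{-1}|L(1+2it,\chi^2)|^{-2}dt$. Let $I\subset\R$ be an interval of length $1/\LL$, and take $f_0$ at its midpoint. For $p\in\mathcal P$ and $j\le2$, the coefficient $\lambda(p^j)$ varies by $O(\log Z/\LL)=o(1)$ on $I$. So $\mathcal A\gg1$ on $I$, and \eqref{eq:amp} gives
\[
\int_Ih(t)\frac{|L(\frac12+it,\chi)|^6}{|L(1+2it,\chi^2)|^2}\,dt\ll q\LL^8\Delta^{1/3}.
\]
Put $\Theta(z)=z^2e^{2z^2}L(\frac12+z,\chi)^6$. We have $L(1+2it,\chi^2)\ll(1+|t|^{-1})\log(q(2+|t|))$. Summing over intervals $I$ therefore gives
\[
\int_\R|\Theta(it)|\,dt\ll\mathcal B,\qquad \mathcal B=q\LL^{11}\Delta^{1/3}.
\]
Cauchy's formula in the strip $0\le\re z\le1$ shows that $\Theta(z)\ll\LL\mathcal B$ on the line $\re z=1/\LL$. By the functional equation, $\Theta(z)\ll|z+2|\LL\mathcal B$ on the line $\re z=-1/\LL$. The maximum principle for $\Theta(z)/(z+2)$ then gives $L(\frac12+z,\chi)^6\ll\LL^3\mathcal B$ on the circle $|z|=1/\LL$, and hence at its center. Thus $L(1/2,\chi)^6\ll q\LL^{14}\Delta^{1/3}$, which implies the second bound. \qed

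\begin{thebibliography}{CFKRS}
\bibitem[BF]{BF} V. A. Bykovskii and D. A. Frolenkov, \emph{Asymptotic formulae for the second moments of $L$-series associated to holomorphic cusp forms on the critical line}, Izv. Math. \textbf{81} (2017).
\bibitem[CFKRS]{CFKRS} J. B. Conrey, D. W. Farmer, J. P. Keating, M. O. Rubinstein and N. C. Snaith, \emph{Integral moments of $L$-functions}, Proc. London Math. Soc. \textbf{91} (2005).
\bibitem[CI]{CI} J. B. Conrey and H. Iwaniec, \emph{The cubic moment of central values of automorphic $L$-functions}, Ann. of Math. \textbf{151} (2000).
\bibitem[DFI]{DFI} W. Duke, J. B. Friedlander and H. Iwaniec, \emph{Bounds for automorphic $L$-functions. II}, Invent. Math. \textbf{115} (1994).
\bibitem[EMS]{EMS} P. D. T. A. Elliott, C. J. Moreno and F. Shahidi, \emph{On the absolute value of Ramanujan's $\tau$-function}, Math. Ann. \textbf{266} (1984).
\bibitem[FM]{FM} \'E. Fouvry and P. Michel, \emph{Sommes de modules de sommes d'exponentielles}, Pacific J. Math. \textbf{209} (2003).
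\bibitem[Fr]{Fr} D. Frolenkov, \emph{The cubic moment of automorphic $L$-functions in the weight aspect}, J. Number Theory \textbf{207} (2020).
\bibitem[Gu]{Gu} J. Guo, \emph{On the positivity of the central critical values of automorphic $L$-functions for $GL(2)$}, Duke Math. J. \textbf{83} (1996).
\bibitem[HB]{HB} D. R. Heath-Brown, \emph{The fourth power moment of the Riemann zeta function}, Proc. London Math. Soc. \textbf{38} (1979).
\bibitem[Ho]{Ho} R. Holowinsky, \emph{Sieving for mass equidistribution}, Ann. of Math. \textbf{172} (2010).
\bibitem[Ir]{Ir} A. J. Irving, \emph{Estimates for character sums and Dirichlet $L$-functions to smooth moduli}, Int. Math. Res. Not. (2016).
\bibitem[IK]{IK} H. Iwaniec and E. Kowalski, \emph{Analytic number theory}, Amer. Math. Soc. Colloq. Publ. \textbf{53}, 2004.
\bibitem[Ka1]{Ka1} N. M. Katz, \emph{Exponential sums and differential equations}, Ann. of Math. Stud. \textbf{124}, 1990.
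\bibitem[Ka2]{Ka2} N. M. Katz, \emph{Convolution and equidistribution: Sato--Tate theorems for finite-field Mellin transforms}, Ann. of Math. Stud. \textbf{180}, 2012.
\bibitem[Li]{Li} X. Li, \emph{Upper bounds on $L$-functions at the edge of the critical strip}, Int. Math. Res. Not. (2010).
\bibitem[Mi]{Mi} D. Mili\'cevi\'c, \emph{Sub-Weyl subconvexity for Dirichlet $L$-functions to prime power moduli}, Compos. Math. \textbf{152} (2016).
\bibitem[Mo]{Mo} Y. Motohashi, \emph{Spectral theory of the Riemann zeta-function}, Cambridge Tracts in Math. \textbf{127}, 1997.
\bibitem[Mu]{Mu} C. Mujdei, \emph{An asymptotic formula for a cubic moment of $GL_2$ $L$-functions}, arXiv:2609.13095.
\bibitem[Pe]{Pe} I. Petrow, \emph{A twisted Motohashi formula and Weyl-subconvexity for $L$-functions of weight two cusp forms}, Math. Ann. \textbf{363} (2015).
\bibitem[PY1]{PY1} I. Petrow and M. P. Young, \emph{The Weyl bound for Dirichlet $L$-functions of cube-free conductor}, Ann. of Math. \textbf{192} (2020).
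\bibitem[PY2]{PY2} I. Petrow and M. P. Young, \emph{The fourth moment of Dirichlet $L$-functions along a coset and the Weyl bound}, Duke Math. J. \textbf{172} (2023).
\bibitem[Xi]{Xi} P. Xi, \emph{A double character sum of Conrey--Iwaniec and Petrow--Young}, arXiv:2302.14681.
\end{thebibliography}

\end{document}
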